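\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cp}{cp}
\numberwithin{equation}{section}

\begin{document}

\title[The index of the class semigroup]{On the index of the class semigroup\\ of the monoid of product-one sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group with commutator subgroup $G'$, and let $\mathcal C$ be the class semigroup of the monoid of product-one sequences over $G$. The index of $\mathcal C$ is the least $k$ such that $kc\in(k+1)c+\mathcal C$ for all $c\in\mathcal C$. For finite $G$, Oh proved that $k\le1$ (i.e., $\mathcal C$ is Clifford) if and only if $|G'|\le2$. We extend this to every index and every group: $k$ is finite if and only if $G'$ is finite, and then
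\[
k+1\ \le\ |G'|\ \le\ 2^{k^2/2+O(k^{1.9})}.
\]
For every $k$, both $|G'|=k+1$ and $|G'|=2^{k(k+1)/2}$ occur. Thus the first inequality and the constant $1/2$ in the second are best possible.
\end{abstract}

\maketitle

\section{Introduction}

A finite unordered sequence of elements of a group $G$ is a product-one sequence if some ordering of its terms has product $1_G$. These sequences form a submonoid $\mathcal B(G)$ of the free abelian monoid $\mathcal F(G)$. For abelian $G$ this is the standard model of a Krull monoid. For finite $G$ it is a C-monoid (\cite{CDG}), and the role of the class group is taken by the class semigroup $\mathcal C$ of $\mathcal B(G)$ in $\mathcal F(G)$.

For finite $G$, Oh showed that $\mathcal C$ is a group precisely when $G$ is abelian (\cite{Oh1}). The main theorem of \cite{Oh2} says that three conditions are equivalent: $\mathcal C$ is a union of groups, $\mathcal B(G)$ is seminormal, and $|G'|\le2$. Geroldinger and Zhong extended the equivalence of the first two conditions to C-monoids (\cite{GZ}), and Fadinger and Zhong extended the equivalence of the last two to infinite groups (\cite[Theorem 3.14]{FZ}). Oh and Yazdonov treat sequences whose product lies in a normal subgroup (\cite{OY}). For $|G'|\ge3$ these results do not say how far $\mathcal C$ is from being a union of groups.

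The usual measure for this is the index of $\mathcal C$, which we denote by $\iota(G)$. For $k\ge1$, we have $\iota(G)\le k$ if and only if $kc$ lies in a subgroup for every $c\in\mathcal C$. So Oh's two theorems describe the finite groups with $\iota(G)=0$ and with $\iota(G)\le1$. We show, for arbitrary groups, that $k=\iota(G)$ is finite if and only if $G'$ is finite, and that
\[
k+1\ \le\ |G'|\ \le\ 2^{k^2/2+Ck^{19/10}}
\]
with an absolute constant $C$ (Theorem \ref{main}). For every $k$ there are finite groups with $|G'|=k+1$ and with $|G'|=2^{k(k+1)/2}$ (Proposition \ref{examples}). The cases $k\le1$ suggest the exact bound $|G'|\le2^{k(k+1)/2}$. This is false for $k=2$ (Proposition \ref{examples}). It is true for large $k$ if all squares in $G$ are central (Proposition \ref{exact}), and we do not know whether that hypothesis is needed.

Section \ref{sec3} contains the first inequality, the examples, and the reduction to finite groups. The second inequality is proved in Section \ref{sec4}, which begins with an outline. Through \cite{GM,GR} it depends on the classification of finite simple groups.

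\section{Background on groups, sequences, and class semigroups}

For $a,b\in\Z$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Logarithms are to base $2$, $x_+=\max\{x,0\}$, and $\varphi$ is Euler's function.

\smallskip\noindent{\bf Groups.}
For a group $G$ we write $[x,y]=xyx^{-1}y^{-1}$, and $\mathsf Z(G)$ is the center. If $G$ is finite, then $\Phi(G)$ is its Frattini subgroup, $F(G)$ its Fitting subgroup, and $\cp(G)$ the probability that two independent uniform elements commute. We use the following results.

\begin{lemma}\label{facts}
Let $G$ be a group, finite in items 1--5.
\begin{enumerate}
\item \cite[Theorem 1.1]{GM} If $U$ is a non-central abelian chief factor, then the average of $\log|U:C_U(g)|$ over $g\in G$ is at least $\frac12\log|U|$.
\item \cite[Theorem 1.8]{GM} If all conjugacy classes have size at most $2^b$, where $b\ge0$ is real, then $\log|G'|\le b(b+7)/2$.
\item \cite{VL} If $G$ is a $2$-group and all conjugacy classes have size at most $2^b$, then $\log|G'|\le b(b+1)/2$.
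\item \cite[Theorem 10]{GR} $|G:F(G)|\le\cp(G)^{-2}$.
\item \cite[IV.2.2]{Hu} If $P$ is a Sylow subgroup, then $P\cap G'\cap\mathsf Z(G)\subset P'$.
\item \cite{Ne} $G$ is not a finite union of cosets of subgroups of infinite index.
\end{enumerate}
\end{lemma}

\noindent{\bf Sequences.}
We follow the notation of \cite{Oh2}. The operation in $\mathcal F(G)$ is written $\bdot$, and powers are written $S^{[n]}$. For $S\in\mathcal F(G)$, let $\pi(S)$ be the set of the products of all orderings of $S$. It is a finite subset of a $G'$-coset, and $\pi(S)\pi(T)\subset\pi(S\bdot T)$. We have $\mathcal B(G)=\{S\mid 1_G\in\pi(S)\}$.

\smallskip\noindent{\bf Class semigroups.}
We write $S\sim S'$ if, for all $T\in\mathcal F(G)$, the conditions $S\bdot T\in\mathcal B(G)$ and $S'\bdot T\in\mathcal B(G)$ are equivalent. By cyclic rotation, $x\in\pi(U)$ if and only if $U\bdot x^{-1}\in\mathcal B(G)$. Hence
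\[
S\sim S'\quad\text{if and only if}\quad\pi(S\bdot T)=\pi(S'\bdot T)\ \text{ for all }T\in\mathcal F(G).
\]
The classes $[S]$ form the additively written \emph{class semigroup} $\mathcal C$. Its \emph{index} is
\[
\iota(G)=\inf\{k\in\N_0\mid kc\in(k+1)c+\mathcal C\text{ for all }c\in\mathcal C\}\in\N_0\cup\{\infty\}.
\]
Thus $\iota(G)=0$ means that $\mathcal C$ is a group, and $\iota(G)\le1$ means that $\mathcal C$ is \emph{Clifford}, that is, a union of groups.

\begin{lemma}\label{criterion}
For $k\in\N_0$ the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\iota(G)\le k$.
\item[(b)] $\pi(g^{[k+1]}\bdot T)=\pi(g^{[k]}\bdot T)g$ for all $g\in G$ and $T\in\mathcal F(G)$.
\end{enumerate}
If they hold, then they hold for all subgroups and quotients of $G$, and for all $g,a\in G$ there is an $m\in[1,k+1]$ with $g^ma=ag^m$.
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b) Choose $U$ with $g^{[k+1]}\bdot U\sim g^{[k]}$. Then $|\pi(g^{[k+1]}\bdot T)|\le|\pi(g^{[k+1]}\bdot U\bdot T)|=|\pi(g^{[k]}\bdot T)|$, so the obvious inclusion in (b) is an equality.

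(b) $\Rightarrow$ (a) Taking $T=a$ gives $g^{k+1}a=g^iag^{k+1-i}$ with $i\in[0,k]$, which is the last assertion. So $g^n$ is central for $n=(k+1)!$, and iterating (b) gives $g^{[k+n]}\bdot g^{-n}\sim g^{[k]}$. Hence $k[g]\in(k+1)[g]+\mathcal C$. Since the classes $[g]$ generate $\mathcal C$, (a) follows. Clearly (b) passes to subgroups and quotients.
\end{proof}

Condition (b) says that a product with more than $k$ factors $g$ can be reordered, without changing its value, so that it ends in $g$.

\section{On the index of class semigroups}\label{sec3}

\centerline{\it In this section $G$ is an arbitrary group and $k\in\N_0$.}

\begin{theorem}\label{upper}
If $G'$ is finite, then $\iota(G)\le|G'|-1$.
\end{theorem}

\begin{proof}
Let $n=|G'|$ and consider a product $w_0=u_0gu_1\cdots gu_n$, where the $u_i$ are possibly empty subproducts. For $i\in[0,n]$ let $w_i=u_0\cdots u_i\,(gu_{i+1}\cdots gu_n)\,g^i$. These $n+1$ elements lie in one $G'$-coset, so $w_i=w_j$ for some $i<j$. Cancelling gives
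\[
gu_{i+1}\cdots gu_n=u_{i+1}\cdots u_j\,(gu_{j+1}\cdots gu_n)\,g^{j-i}.
\]
Substituting this into $w_0$, we obtain a reordering with the same value that ends in $g$.
\end{proof}

The next statement is a quantitative form of the seminormality of $\mathcal B(G)$ for $|G'|\le2$.

\begin{corollary}
If $S\in\mathcal F(G)$ and $S^{[n]}\in\mathcal B(G)$ for all large $n$, then $S^{[j]}\in\mathcal B(G)$ for all $j\ge\iota(G)$, and in particular for all $j\ge|G'|-1$.
\end{corollary}

\begin{proof}
As in Lemma \ref{criterion}, $|\pi(S^{[j]})|$ is constant for $j\ge\iota(G)$. So for large $n$ the inclusion $\pi(S^{[j]})\subset\pi(S^{[j+n]})$ is an equality, and the second set contains $1_G$.
\end{proof}

Our main tool for lower bounds on $\iota(G)$ is the following lemma.

\begin{lemma}\label{key}
Let $\iota(G)\le k$ and $g\in G$. For $j\in[1,\ell]$ let $q_j\in\N$ and $a_j\in C_G(g^{q_j})$, and suppose that $\sum_j(q_j-1)>k$. Then there are a permutation $\sigma$ of $[1,\ell]$ and a non-zero $h\in\prod_j\Z/q_j\Z$ such that
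\[
E(\sigma,h):\qquad a_1\cdots a_\ell=\prod_{i=1}^{\ell}g^{h_{\sigma(i)}}a_{\sigma(i)}g^{-h_{\sigma(i)}}.
\]
\end{lemma}

\begin{proof}
Put $t_j=g^{1-q_j}a_j$. Then $a_1\cdots a_\ell=g^{q_1-1}t_1\cdots g^{q_\ell-1}t_\ell$ is a product of the $t_j$ and of more than $k$ factors $g$. Reorder it so that it keeps its value and ends in one of these factors $g$. Read the new product from the left, counting $1$ for each factor $g$ and $1-q_j$ for $t_j$. Let $h_j$ be the running total just after $t_j$. The final total is $0$, so $E(\sigma,h)$ holds, where $\sigma$ records the order of the $t_j$. Before the last factor the total is $-1$. The first negative total is reached at some $t_j$, and there $1-q_j\le h_j\le-1$. Hence $h_j\not\equiv0\pmod{q_j}$.
\end{proof}

If the $a_j$ lie in an abelian subgroup normalized by $g$, then we may take $\sigma=\id$.

\begin{lemma}\label{prime}
Let $\iota(G)\le k$, and let $A$ be a finite abelian $p$-subgroup that is normalized by $g\in G$ and centralized by $g^p$. Then $|A:C_A(g)|\le p^{\lfloor k/(p-1)\rfloor}$.
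\end{lemma}

\begin{proof}
Let $\ell=\lfloor k/(p-1)\rfloor+1$ and $q_j=p$, and choose $a_1,\dots,a_\ell\in A$ independently and uniformly. Each of the $p^\ell-1$ equations $E(\id,h)$ with $h\ne0$ has probability at most $1/|A:C_A(g)|$. By Lemma \ref{key} one of them always holds, whence $|A:C_A(g)|<p^\ell$.
\end{proof}

Let $V=\F_2^n$ have the basis $e_1,\dots,e_n$, and let $\Gamma_n$ be the group $V\times\Lambda^2V$ with
\[
(v,w)(v',w')=\Big(v+v',\ w+w'+\sum_{i<j}v_iv'_j\,e_i\wedge e_j\Big).
\]
The commutator of these two elements is $v\wedge v'$, we have $\Gamma_n'=\Lambda^2V$, and all squares are central. These are the standard extremal groups for Lemma \ref{facts}.3.

\begin{proposition}\label{examples}\leavevmode
\begin{enumerate}
\item The dihedral group $G$ of order $4(k+1)$ has $\iota(G)=k$ and $|G'|=k+1$.
\item The group $G=\Gamma_{k+1}$ has $\iota(G)=k$ and $|G'|=2^{k(k+1)/2}$.
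\item There is a quotient $G$ of $\Gamma_4$ with $\iota(G)=2$ and $|G'|=16$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $g$ generate the rotations. Then $G'=\la g^2\ra$, and no $g^m$ with $m\in[1,k]$ commutes with a reflection. Apply Lemma \ref{criterion} and Theorem \ref{upper}.

2. In $u_0gu_1\cdots gu_{k+1}$, moving the $i$th factor $g$ to the end for all $i$ in a set $I$ multiplies the value by $\prod_{i\in I}[g,u_i\cdots u_{k+1}]$. These $k+1$ commutators lie in $[g,G]$, an $\F_2$-space of dimension at most $k$. So some non-empty $I$ leaves the value unchanged, and $\iota(G)\le k$. Conversely, modulo $\Lambda^2\la e_1,\dots,e_k\ra$ the preimage $A$ of $\la e_1,\dots,e_k\ra$ is abelian, and $|A:C_A(g)|=2^k$ for $g=(e_{k+1},0)$. Lemma \ref{prime} gives $\iota(G)\ge k$.

3. Let $R$ be spanned by $e_1\wedge e_2+e_3\wedge e_4$ and $e_1\wedge e_3+e_2\wedge e_4+e_3\wedge e_4$, and put $G=\Gamma_4/R$. The three non-zero elements of $R$ have Pfaffian $1$, so none is of the form $x\wedge y$. Since $|G'|=16$, we have $\iota(G)\ge2$ by \cite[Corollary 3.12]{Oh2}. It remains to reorder $gu_1gu_2gu_3$ so that it ends in $g$ and its value in $\Gamma_4$ changes by an element of $R$.

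Let $v,v_1,v_2,v_3\in V$ be the images of $g,u_1,u_2,u_3$. If they are linearly dependent, the argument of item 2 applies. Suppose that they form a basis. A reordering changes the value by $\sum v_i\wedge v_j+\sum\varepsilon_i\,v\wedge v_i$. Here the first sum runs over the inverted pairs $u_i,u_j$, and $\varepsilon_i$ is the change in the parity of the number of $g$'s to the left of $u_i$. For each order of the $u_i$, all eight parity patterns are realized by the words
\[
uuuggg,\ \ uugugg,\ \ uguugg,\ \ guuugg,\ \ ugugug,\ \ guguug,\ \ guugug,\ \ gugugu.
\]
As $R\cap(v\wedge V)=0$, the space $R$ projects injectively to the span of the $v_i\wedge v_j$. Six of the eight elements of this span come from orders of the $u_i$. So one of our words changes the value by a non-zero element of $R$. It is not of the form $gugugu$, because such a word changes the value by an element of $\Lambda^2\la v+v_1,v+v_2,v+v_3\ra$, and these are all of the form $x\wedge y$. Hence it ends in $g$.
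\end{proof}

The reduction to finite groups is a covering argument of the kind used for rewritable groups (\cite{CLMR,Bl}).

\begin{proposition}\label{infinite}
Let $\iota(G)\le k$ and $n\in\N$. If $|K'|\le n$ for every finite quotient $K$ of a subgroup of $G$, then $|G'|\le n$.
\end{proposition}

\begin{proof}
We may suppose that $G$ is finitely generated. Let $G_0$ be the subgroup of elements with finitely many conjugates. If $|G:G_0|$ is finite, then $G_0$ is finitely generated, so its center has finite index. Then $G$ is residually finite and the assertion follows.

Assume that $|G:G_0|$ is infinite, and take $g\notin G_0$. The centralizer $H$ of the cyclic group $\la g\ra\cap G_0$ has finite index. By Lemma \ref{facts}.6 we can choose $t_1,\dots,t_{k+1}\in H$ successively such that, for all words $u,v$ of length at most $4k+4$ in $g^{\pm1},t_1^{\pm1},\dots,t_{j-1}^{\pm1}$,
\[
ut_jv\notin G_0,\qquad\text{and}\qquad t_jvt_j^{-1}\ne u\ \text{ if }v\notin G_0.
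\]
By Lemma \ref{criterion} there is a least $j\in[1,k+1]$ such that $w_j=gt_1\cdots gt_j$ equals a reordering $ut_jv$ of itself that ends in $g$. Then $t_jvt_j^{-1}=u^{-1}w_{j-1}g$, so $v\in G_0$. Hence $v$ contains no $t_i$, and $v=g^e$ with $2\le e\le j$. Since $t_j$ commutes with $v$, we get $w_{j-1}=ug^{e-1}$, which contradicts the choice of $j$.
\end{proof}

\section{Bounding the commutator subgroup by the index}\label{sec4}

\centerline{\it Up to Theorem \ref{finite}, $k$ is a sufficiently large integer and $G$ is finite with $\iota(G)\le k$.}
\medskip

All implied constants are absolute. We put
\[
B=k+2,\qquad L=k^{8/9},\qquad D=2^{k^{1/7}},\qquad\delta=2^{-k^{5/4}},
\]
and we call a finite group $Q$ \emph{rich} if $\sum_{\chi(1)<D}\chi(1)^2\le\delta|Q|$, where $\chi$ runs over the irreducible complex characters. Restricting the regular character shows that a finite group with a rich subgroup is rich.

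The plan is to contradict Lemma \ref{key} by choosing the $a_j$ at random in centralizers of powers of $g$. If these centralizers are rich, then reorderings rarely preserve the value (Lemma \ref{characters}). Lemma \ref{allocation} says how many $a_j$ to take from each centralizer. It follows that either $g$ has at most about $2^k$ conjugates, or some subgroup of index at most about $2^{k/2}$ is not rich (Proposition \ref{dichotomy}). The second alternative is handled through Sylow subgroups.

For a permutation $\sigma$ of $[1,\ell]$, we call $j\in[0,\ell]$ a \emph{break} if $j$ is not immediately followed by $j+1$ in the list $0,\sigma(1),\dots,\sigma(\ell),\ell+1$. Only $\id$ has no break, and at most $\binom{\ell+1}{s}s!\le(\ell+1)^s$ permutations have $s$ breaks. The next proof adapts the classical Frobenius--Mednykh computation for surface words to a chain of subgroups.

\begin{lemma}\label{characters}
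Let $Q\subset G$ be a rich subgroup and $g\in Q$. Let $a_1,\dots,a_\ell$ be independent and uniform in subgroups that contain $Q$ and are totally ordered by inclusion. If $\sigma$ has $s$ breaks and $h\in\Z^\ell$, then $E(\sigma,h)$ has probability at most $D^{-s/2}+2^\ell\delta$.
\end{lemma}

\begin{proof}
A \emph{normalized character} of a group is a convex combination of the functions $\chi/\chi(1)$ with $\chi$ irreducible. For a normalized character $\phi$ of a group containing $Q$, let $b(\phi)$ be the total weight in $\phi|_Q$ of the characters of degree less than $D$.

Consider cyclic words $w_1,\dots,w_v$ in the $a_j^{\pm1}$ and in constants from $Q$, in which altogether each $a_j$ and each $a_j^{-1}$ occurs exactly once. A \emph{gap} is the stretch between two cyclically consecutive variables, and a word without variables has one gap. For each $j$, identify the gap before $a_j$ with the gap after $a_j^{-1}$, and the gap after $a_j$ with the gap before $a_j^{-1}$. Let $c$ be the number of resulting classes. We claim that
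\begin{equation}\label{surface}
\Big|\mathbb E\prod_{i=1}^v\phi_i(w_i)\Big|\le D^{-(\ell+v-c)}+2^\ell\sum_{i=1}^vb(\phi_i)
\end{equation}
for all normalized characters $\phi_i$ of a group containing $Q$ and the ranges of the $a_j$.

For $\ell=0$ we have $c=v$ and the claim is clear. Otherwise let $a$ be a variable with the largest range $H$, and restrict the $\phi_i$ to $H$. The left side is convex and the right side is affine in each $\phi_i$, so we may suppose that each $\phi_i$ comes from an irreducible character of $H$. For two such functions $\phi=\chi/\chi(1)$ and $\phi'$, Schur orthogonality gives
\[
\mathbb E_a\,\phi(aXa^{-1}Y)=\phi(X)\phi(Y),\qquad
\mathbb E_a\,\phi(aX)\phi'(a^{-1}Y)=\begin{cases}\chi(1)^{-2}\phi(XY)&\text{if }\phi=\phi',\\0&\text{otherwise.}\end{cases}
\]
In both formulas the new gaps arise from the old ones by the identifications belonging to $a$, so $c$ is unchanged. In the first, $\ell+v$ is unchanged and $\sum b(\phi_i)$ at most doubles. In the second, $\ell+v$ drops by $2$. There either $\chi(1)^{-2}\le D^{-2}$, or $b(\phi)=1$ and \eqref{surface} is trivial. So \eqref{surface} follows by induction on $\ell$.

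Now let $v=1$, let $w_1$ be the left side of $E(\sigma,h)$ times the inverse of the right side, and let $\phi_1$ be the regular character of $G$ divided by $|G|$. Then $\mathbb E\,\phi_1(w_1)$ is the probability in question, and $b(\phi_1)\le\delta$. Number the gaps along $a_1\cdots a_\ell$ by $0,\dots,\ell$. Every class contains one of them. If $j$ is followed by $j'$ in the list $0,\sigma(1),\dots,\sigma(\ell),\ell+1$, then the gaps $j$ and $j'-1$ lie in one class. So the class of a break contains a second numbered gap, whence $c\le\ell+1-s/2$.
\end{proof}

\begin{lemma}\label{allocation}
Let $m_0,\dots,m_t\in\N$, where $t\ge1$ and each $m_i/m_{i-1}$ is a prime. Let $y,d_1,\dots,d_t\ge0$ be real numbers, $S_i=d_1+\dots+d_i$, and $x=S_t$. Put $\lambda=1$ if $m_0=1$, and $\lambda=2$ otherwise. For $i\in[1,t]$ and $e\in\Z/m_i\Z$ define
\[
\omega_i(e)=\begin{cases}0&\text{if }e=0,\\ y+S_i&\text{if }\gcd(e,m_i)=1,\\ S_i&\text{if }1\ne\gcd(e,m_i)\mid m_0,\\ d_i&\text{otherwise,}\end{cases}
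\qquad\rho_i(\tau)=\big|\{e\mid\omega_i(e)\le\tau\}\big|.
\]
Then there are real $\kappa_i\ge0$, with $\kappa_i=0$ whenever $d_i=0$, such that
\[
\sum_{i=1}^t\kappa_i\ge\min\{x+y,\lambda x\}\qquad\text{and}\qquad\sum_{i=1}^t\frac{\kappa_i\log\rho_i(\tau)}{m_i-1}\le\tau\quad\text{for all }\tau\ge0.
\]
\end{lemma}

\begin{proof}
We have $\log m\le m-1$ for $m\in\N$ and $2\log m\le m-1$ for $m\ge7$. Checking $m\le6$ gives $2\log(m-\varphi(m))\le m-1$ for all $m\ge2$. Let $\psi_i$ be the number of $e\in\Z/m_i\Z$ with $\gcd(e,m_i)\nmid m_0$. We first verify that
\begin{equation}\label{numeric}
\lambda i\log\psi_i\le m_i-1\qquad\text{for }i\ge2.
\end{equation}
If $\lambda=1$, then $m_i$ is a product of $i$ primes, and $i\log m_i\le m_i-1$ unless $m_i=4,6,8,16$. In these cases $i=2,2,3,4$ and $\psi_i=2,4,4,8$ respectively. If $\lambda=2$, then $m_i$ is a product of at least $i+1$ primes, and $2i\log m_i\le m_i-1$ unless $m_i=8,12,16,24,32$. In these cases $i\le2,2,3,3,4$ and $\psi_i\le2,6,4,12,8$ respectively, since $\psi_i\le m_i-\varphi(m_i)-\varphi(m_i/p)$ for a prime $p\mid m_0$. So \eqref{numeric} always holds.

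For $i\in[0,t]$ let $M_i=\max_{j>i}d_j$, with $M_t=0$, and $R_i=\sum_j(d_j-M_i)_+$. Only the terms with $j\le i$ contribute to $R_i$, and we have $R_0=0$ and $R_t=x$. The numbers $r_i=R_i-R_{i-1}$ satisfy
\[
0\le r_i\le i(M_{i-1}-M_i),
\]
and $r_i>0$ implies $M_{i-1}=d_i>M_i$. In particular, $r_1\le d_1$. We define
\[
\kappa=\min\{x+y,\lambda x\},\qquad\kappa_1=\big(\kappa-\lambda(x-r_1)\big)_+\le\lambda r_1,\qquad\kappa_i=\lambda r_i\quad(i\ge2).
\]
Then $\sum\kappa_i\ge\kappa$, and $\kappa_i=0$ if $d_i=0$. Fix $\tau$ and put $c_i=\kappa_i\log\rho_i(\tau)/(m_i-1)$. We have $c_1\le\kappa_1$. For $i\ge2$ we have $c_i\le r_i$, because $m_i\ge8$ if $\lambda=2$.

\smallskip\noindent CASE 1: $c_1>r_1$.

Then $\lambda=2$ and $\kappa_1>0$. Moreover $\tau\ge y+d_1$, since otherwise $\rho_1(\tau)\le m_1-\varphi(m_1)$ and $c_1\le r_1$. Therefore
\[
\tau\ge\kappa-x+r_1=\kappa_1+(x-r_1)\ge\sum c_i.
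\]

\noindent CASE 2: $c_1\le r_1$.

Let $b\in[0,t]$ be maximal with $S_b\le\tau$. Then $\sum_{i\le b}c_i\le R_b$. Let $i>b$ with $c_i>0$. Then $M_{i-1}=d_i\le\tau<S_i$, so $i\ge2$ and $\rho_i(\tau)\le\psi_i$. By \eqref{numeric}, $c_i\le M_{i-1}-M_i$. The intervals from $M_i$ to $M_{i-1}$ do not overlap, whence $\sum_{i>b}c_i\le\min\{\tau,M_b\}$. This suffices if $R_b=0$. If $R_b>0$, then $d_j>M_b$ for some $j\le b$, and so $R_b+M_b\le S_b\le\tau$.
\end{proof}

\begin{proposition}\label{dichotomy}
There is a number $\gamma=k+O(k^{9/10})$, depending only on $k$, such that the following hold for all $g\in G$.
\begin{enumerate}
\item If $A$ is an abelian subgroup normalized by $g$, then $|A:C_A(g)|\le2^\gamma$.
\item Either $|G:C_G(g)|\le2^\gamma$, or some $C_G(g^m)$ is not rich and has index at most $2^{\gamma/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both items together, with $A=G$ in item 2. Put $N(m)=\log|A:C_A(g^m)|$, so that $N(d)\ge N(m)$ if $d\mid m$. By Lemma \ref{criterion} the groups $C_A(g^m)$ with $m\in[1,k+1]$ cover $A$. So $N(m)\le\log B$ for one such $m$. Starting from it, repeatedly replace $m$ by a divisor $m/p$, where $p$ is a prime for which $N(m/p)$ is minimal. Stop as soon as $m=1$ or, in item 2, as soon as $C_G(g^m)$ is not rich. Write the numbers obtained as $m_0\mid m_1\mid\dots\mid m_t$, and note that $t\le\log B$. We use the notation of Lemma \ref{allocation} with
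\[
d_i=\big(N(m_{i-1})-N(m_i)-L\big)_+,\qquad y=N(1)-N(m_0).
\]
Then $x\ge N(m_0)-\log B-tL=N(m_0)-O(k^{9/10})$. If $\lambda=1$, then $y=0$. If $\lambda=2$, then we are in item 2 and $C_G(g^{m_0})$ is not rich. So it suffices to show that
\[
\min\{x+y,\lambda x\}\le k.
\]

Assume the contrary. Then $t\ge1$, and Lemma \ref{allocation} yields non-negative integers $\ell_i\le\lceil\kappa_i/(m_i-1)\rceil$ with $\sum\ell_i(m_i-1)>k$. Taking them minimal, we have $\ell=\sum\ell_i\le k+1$. Split $[1,\ell]$ into intervals of sizes $\ell_1,\dots,\ell_t$, called \emph{levels}. For $j$ of level $i$ put $q_j=m_i$ and choose $a_j$ uniformly in $A_i=C_A(g^{m_i})$, all choices being independent.

Let $\ell_i>0$, so that $d_i>0$. Let $e\in\Z/m_i\Z$ be non-zero and $d=\gcd(e,m_i)$. By construction $N(d)\ge N(m_{i-1})$, and $N(d)\ge N(m_0)$ if $d\mid m_0$. It follows that
\begin{equation}\label{margin}
\log|A_i:C_{A_i}(g^e)|=N(d)-N(m_i)\ge\omega_i(e)+L.
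\end{equation}

We show that the probabilities of the equations $E(\sigma,h)$ with $h\ne0$ have sum $o(1)$ as $k\to\infty$, which contradicts Lemma \ref{key}. In item 1 only $\sigma=\id$ has to be considered. In item 2, Lemma \ref{characters} applies with $Q=A_1$.

Let $\sigma$ have $s$ breaks. Let $J$ be the set of those $j\in[1,\ell-1]$ which are not breaks and have the same level as $j+1$. Put $\boldsymbol e=(e_j)_{j\in J}$, where $e_j=h_{j+1}-h_j$. At most $s+t$ elements of $[1,\ell]$ lie outside $J$. So for fixed $\sigma$, each $\boldsymbol e$ comes from at most $B^{s+t}$ vectors $h$.

\smallskip\noindent CASE 1: $s>k^{7/8}$.

There are at most $B^{2\ell}=2^{O(k\log k)}$ pairs $(\sigma,h)$. By Lemma \ref{characters} each has probability at most $2^{-k^{57/56}/2}+2^{k+1}\delta$. The sum is $o(1)$.

\smallskip\noindent CASE 2: $s\le k^{7/8}$ and $\boldsymbol e\ne0$.

Let $j\in J$ have level $i$ and $e_j\ne0$. Replacing $(a_j,a_{j+1})$ by $(a_jz,z^{-1}a_{j+1})$, with an independent uniform $z\in A_i$, preserves the distribution. The left side of $E(\sigma,h)$ does not change, and on the right side $z$ occurs only in one factor $zg^{e_j}z^{-1}$. So the equation confines $z$ to at most one coset of $C_{A_i}(g^{e_j})$. By \eqref{margin} its probability is at most $2^{-\tau-L}$, where $\tau$ is the largest of the weights $\omega_i(e_j)$.

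There are at most $3t$ possible values of $\tau$. By Lemma \ref{allocation}, each occurs for at most $\prod_i\rho_i(\tau)^{\ell_i}\le2^\tau B^t$ vectors $\boldsymbol e$. Hence the sum is at most
\[
\sum_{s\le k^{7/8}}B^s\cdot B^{s+t}\cdot3tB^t\cdot2^{-L}=o(1).
\]

\noindent CASE 3: $s\ge1$ and $\boldsymbol e=0$.

By Lemma \ref{characters} the sum is at most $\sum_{s=1}^{\ell+1}B^{2s+t}(D^{-s/2}+2^\ell\delta)=o(1)$.

\smallskip\noindent CASE 4: $\sigma=\id$ and $\boldsymbol e=0$.

Let $j$ be minimal with $h_j\ne0$. After cancelling $a_1\cdots a_{j-1}$, the equation determines $a_j^{-1}g^{h_j}a_j$ in terms of $a_{j+1},\dots,a_\ell$. By \eqref{margin} it has probability at most $2^{-L}$. The sum is at most $B^t2^{-L}=o(1)$.
\end{proof}

We may suppose that $\gamma\le2k$. Let $H\triangleleft K=\la H,g\ra$ be subgroups of $G$, and let $A=H/H'$. Then $K'/H'=[g,A]$, so
\begin{equation}\label{step}
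|K':H'|=|A:C_A(g)|\le2^\gamma.
\end{equation}
Applying this along a chain of maximal subgroups, we get
\begin{equation}\label{steps}
|P':Q'|\le|P:Q|^\gamma\qquad\text{for all $p$-subgroups }Q\subset P\text{ of }G.
\end{equation}

\begin{lemma}\label{generators}
Let $P$ be a finite $p$-group and $r\in\N_0$. Suppose that $|K':H'|\le p^r$ whenever $H\triangleleft K\subset P$ and $K/H$ is cyclic. Then $P'=Q'$ for a subgroup $Q$ generated by at most $3r+1$ elements.
\end{lemma}

\begin{proof}
Take $Q$ minimal with $Q'=P'$, and let $V=Q/\Phi(Q)$. Let $W\subset\Lambda^2V^*$ be the space of the alternating forms $(x,y)\mapsto\theta([x,y])$, where $\theta\colon Q'\to\F_p$ is a homomorphism that vanishes on $[Q',Q]$. We have two observations.

\begin{itemize}
\item[{\bf A1.}] For every non-zero $\beta\in V^*$ there is an $\alpha\in V^*$ with $0\ne\alpha\wedge\beta\in W$.
\item[{\bf A2.}] Let $U\subset V$ be a subspace and $v\in V$. If $w_1,\dots,w_n\in W$ vanish on $U\times U$ and the functionals $w_i(v,\cdot)$ are linearly independent on $U$, then $n\le r$.
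\end{itemize}

For {\bf A1}, let $M$ be the preimage of $\ker\beta$. By minimality, $Q'/M'$ is a non-trivial normal subgroup of the $p$-group $Q/M'$. So some $\theta\ne0$ vanishes on $M'$. Its form is non-zero and vanishes on the hyperplane $\ker\beta$, and hence has the required shape. For {\bf A2}, let $H$ and $K$ be the preimages of $U$ and $U+\F_pv$. The homomorphisms $\theta_i$ vanish on $H'$ and are linearly independent on $K'$, so $p^n\le|K':H'|$.

Choose a maximal family $\alpha_1\wedge\beta_1,\dots,\alpha_n\wedge\beta_n\in W$ such that the $2n$ functionals are linearly independent, and let $X$ be their span. Applying {\bf A2} with $U=\bigcap\ker\alpha_i$ and with $\alpha_i(v)=1$ for all $i$, we get $n\le r$. For $\alpha\ne0$, {\bf A2} with $U=\ker\alpha$ shows that $Y_\alpha=\{\beta\mid\alpha\wedge\beta\in W\}$ has dimension at most $r+1$. If $\beta\notin X$, then by maximality the plane $\la\alpha,\beta\ra$ from {\bf A1} contains a non-zero $\alpha'\in X$, and then $\beta\in Y_{\alpha'}$. Thus $|V^*|\le|X|+(|X|-1)p^{r+1}\le p^{3r+1}$.
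\end{proof}

For a finite group $H$ let $\Sigma(H)=\sum_p\log|P_p'|$, where $P_p$ is a Sylow $p$-subgroup of $H$.

\begin{proposition}\label{rich}\leavevmode
\begin{enumerate}
\item Every $p$-subgroup $P\subset G$ with $\log|P'|\ge k^{4/3}$ is rich.
\item If a subgroup $H\subset G$ is not rich, then $\Sigma(H)=O(k^{11/6})$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By \eqref{step}, Lemma \ref{generators} applies with $r=\lfloor2k/\log p\rfloor$, and $r\ge1$ since $P$ is not abelian. We obtain $Q\subset P$ with $Q'=P'$ and $|Q:\Phi(Q)|\le p^{4r}\le2^{8k}\le D^k$.

Let $H\subset Q$ have index less than $D$. By \eqref{steps}, $|Q':H'|\le D^{2k}$. Since $H/(H\cap Q')$ embeds in the abelian group $Q/Q'$, we get $|H:H'|\le D^{2k}|Q:Q'|$ and $|H:\Phi(H)|\le D^{3k}$. So $H$ has at most $D^{3k}$ maximal subgroups. Counting chains of maximal subgroups shows that there are at most $2D^{3k\log D}$ such $H$. As $p$-groups are monomial, every irreducible character of $Q$ of degree less than $D$ is induced from a linear character of one of them. Therefore
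\[
\frac1{|Q|}\sum_{\chi(1)<D}\chi(1)^2\le\frac{2D^{2+2k+3k\log D}}{|Q'|}\le2^{O(k^{9/7})-k^{4/3}}\le\delta.
\]
So $Q$ is rich, and hence so is $P$.

2. By item 1, the primes with $p^2\le k+1$ contribute $O(k^{11/6})$. Let $p^2>k+1$ and let $P$ be a $p$-subgroup with $|P'|=p^e$. By Lemma \ref{criterion}, all $p$th powers are central in $P$. By Lemma \ref{prime} and the equality in \eqref{step}, Lemma \ref{generators} applies to all subgroups of $P$ with $r=\lfloor k/(p-1)\rfloor$. If $r=0$, then $e=0$. Suppose that $r\ge1$, so that $p\le k+1$.

For a subgroup $R\subset P$ choose $Q\subset R$ with $Q'=R'$ and at most $4r$ generators. Adjoining these to $Q'$ one at a time gives $|R':R''|=|Q':Q''|\le p^{4r^2}$. Since $P$ has class at most $e+1$, its derived length is at most $1+\log(e+1)$. Letting $R$ run through the derived series, we obtain $e\le4r^2\log(e+1)$, whence $e=O(r^2\log k)$. Thus $\log|P'|=O(k^2p^{-2}\log^2k)$, and these primes contribute $O(k^{3/2}\log^2k)$.
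\end{proof}

The separation of the non-central chief factors in the next proof follows the work on groups with bounded conjugacy classes (\cite{NV,GM}).

\begin{lemma}\label{sylow}
We have $\log|G'|\le\Sigma(G)+4k\log(1+\log|G'|)+O(k\log k)$.
\end{lemma}

\begin{proof}
Let $\nu(G)$ be the product of the orders of the non-central factors in a chief series. The lemma follows from {\bf A1} and {\bf A3} below.

\smallskip\noindent{\bf A1.} $\log|G'|\le\Sigma(G)+\log\nu(G)$.

Let $P$ be a Sylow $p$-subgroup. We show by induction on $|G|$ that the $p$-parts satisfy $|G'|_p\le|P'|\,\nu(G)_p$. For a minimal normal subgroup $N$ we have $|G'|=|(G/N)'||G'\cap N|$ and $|P'|=|(PN/N)'||P'\cap N|$. If $N$ is not central, then $\nu(G)=\nu(G/N)|N|$. If $N$ is central, then $|G'\cap N|_p\le|P'\cap N|$ by Lemma \ref{facts}.5. In both cases the inductive step follows.

\smallskip\noindent{\bf A2.} $\cp(G)\ge1/(2k+1)!$.

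Choose $g,t_1,\dots,t_{k+1}\in G$ independently and uniformly. The product $gt_1\cdots gt_{k+1}$ always equals one of its at most $(2k+1)!$ reorderings that end in $g$. Fix such a reordering. In it, some $t_i$ is not immediately preceded by $g$.

If $t_i$ comes first, then equality determines $t_i^{-1}Ut_i$ in terms of the other variables, where $U$ is the part of the original product before $t_i$. Otherwise $t_i$ is preceded by some $t_j$, and we replace $(t_j,t_i)$ by $(t_jz,z^{-1}t_i)$ with an independent uniform $z$. This does not change the reordered product. Equality then determines $z^{\pm1}Uz^{\mp1}$, where $U$ is the part of the original product strictly between $t_j$ and $t_i$ if $j<i$, and $U=t_i\cdots t_j$ if $i<j$. In all cases $U$ is uniform and independent of the conjugating element. So equality has probability at most $\mathbb E\,|C_G(U)|/|G|=\cp(G)$.

\smallskip\noindent{\bf A3.} $\log\nu(G)\le4k\log(1+\log|G'|)+O(k\log k)$.

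By {\bf A2} and Lemma \ref{facts}.4, $\log|G:F(G)|=O(k\log k)$. The group $F(G)$ has class at most $1+\log|G'|$, and so derived length at most $1+\log(1+\log|G'|)$. Take a chief series of $G$ through the derived series of $F(G)$. Let $A$ be a factor of this derived series, and let $U$ run over the chief factors within $A$. For every $g\in G$, Proposition \ref{dichotomy}.1, applied to a quotient of $G$, gives
\[
\prod_U|U:C_U(g)|\le|A:C_A(g)|\le2^{2k}.
\]
We take logarithms and average over $g$. By Lemma \ref{facts}.1, the product of the orders of the non-central $U$ is at most $2^{4k}$.
\end{proof}

\begin{theorem}\label{finite}
We have $\log|G'|\le k^2/2+O(k^{19/10})$.
\end{theorem}

\begin{proof}
If all conjugacy classes have size at most $2^\gamma$, this follows from Lemma \ref{facts}.2. Otherwise Proposition \ref{dichotomy}.2 gives a subgroup $H$ that is not rich and has $\log|G:H|\le\gamma/2$. Embed each Sylow subgroup of $H$ in one of $G$. By \eqref{steps} and Proposition \ref{rich}.2,
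\[
\Sigma(G)\le\Sigma(H)+\gamma\log|G:H|\le O(k^{11/6})+\gamma^2/2=k^2/2+O(k^{19/10}).
\]
By Lemma \ref{sylow}, $X=\log|G'|$ satisfies $X\le k^2/2+O(k^{19/10})+4k\log(1+X)$. For large $k$ this forces $X\le k^2$, and the assertion follows.
\end{proof}

We now drop the standing assumptions and collect our results.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every group $G$, the index $k=\iota(G)$ is finite if and only if $G'$ is finite, and in that case
\[
k+1\ \le\ |G'|\ \le\ 2^{k^2/2+Ck^{19/10}}.
\]
For every $k\in\N_0$ there are finite groups with $\iota(G)=k$ and $|G'|=k+1$, and finite groups with $\iota(G)=k$ and $|G'|=2^{k(k+1)/2}$. Moreover, for every group $G$, the class semigroup is Clifford if and only if $|G'|\le2$.
\end{theorem}

\begin{proof}
Theorem \ref{upper} gives one implication and the first inequality. Theorem \ref{finite} and Proposition \ref{infinite} show that $\iota(G)\le k$ implies the second inequality for all $k\ge k_0$, where $k_0$ is absolute. For $1\le k<k_0$ we use the bound for $k_0$ and enlarge $C$. For $k=0$ the group is abelian by Lemma \ref{criterion}. The examples are in Proposition \ref{examples}. The last statement follows from its finite case \cite[Corollary 3.12]{Oh2}, Proposition \ref{infinite}, and Theorem \ref{upper}.
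\end{proof}

All squares are central in the groups with $|G'|\le2$, in the groups $\Gamma_n$, and in the group of Proposition \ref{examples}.3. For this class and large $k$ we obtain the exact maximum.

\begin{proposition}\label{exact}
Let $k$ be sufficiently large, and let $G$ be a group with $\iota(G)\le k$ in which all squares are central. Then $|G'|\le2^{k(k+1)/2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{infinite} we may suppose that $G$ is finite. The group $G'$ is a central elementary abelian $2$-group, so we may also suppose that $G$ is a $2$-group. Assume that $|G'|>2^{k(k+1)/2}$. By Lemma \ref{facts}.3 there is a $g$ such that $N=[g,G]$ has order at least $2^{k+1}$. The group $G$ is rich by Proposition \ref{rich}.1, and each $C_G(g^m)$ equals $G$ or $C_G(g)$. So Proposition \ref{dichotomy}.2 gives $|N|\le2^{2k}$, and $G/N$ is rich by Proposition \ref{rich}.1.

Choose $a_1,\dots,a_{k+1}\in G$ independently and uniformly, and put $q_j=2$. With probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$, the elements $[g,a_j]$ are linearly independent in $N$. Then $E(\id,h)$ fails for all $h\ne0$. Furthermore, $E(\sigma,h)$ implies $E(\sigma,0)$ in $G/N$. By Lemma \ref{characters}, the latter holds for some $\sigma\ne\id$ with probability at most $\sum_{s=1}^{k+2}B^s(D^{-s/2}+2^{k+1}\delta)=o(1)$. This contradicts Lemma \ref{key}.
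\end{proof}

\end{document}
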